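\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{alphth}{Theorem}
\renewcommand{\thealphth}{\Alph{alphth}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathscr P}
\newcommand{\BB}{\mathscr B}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Homotopy commutativity and the degrees of generators of finite $A_p$--spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $X$ a connected mod $p$ finite $A_p$--space. We show that if $X$ is homotopy commutative, then its mod $p$ cohomology is generated in degrees less than $p^2$, whatever its rank. More precisely, if $X$ admits an $AC_n$--form with $2\le n<p$, then a generator of degree $2m-1$ satisfies $nm\le p^2-1$. This restricts the Steenrod operations for every such $n$. When $n^2>2(p-1)$, we prove that $X$ is a product of odd spheres and copies of the sphere bundle $B_1(p)$.
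\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, and spaces are $p$--local with homology of finite type over $\Z_{(p)}$. A space is mod $p$ finite if its total mod $p$ cohomology is finite.

The $AC_n$--forms of Hemmi and Kawamoto \cite{HK1} express homotopy commutativity of order $n$; an $AC_2$--form is just a commuting homotopy. Let $X$ be a connected mod $p$ finite $A_p$--space whose multiplication admits an $AC_n$--form with $n\ge2$. By Browder \cite{Br},
\[
H^*(X;\Z/p)\cong\Lambda(x_1,\dots,x_l),\qquad \deg x_i=2m_i-1,\quad m_1\le\dots\le m_l.
\]
If $n\ge p$, then $X$ is a torus \cite{H1,HK1}. For $(p-1)/2<n<p$, the main theorem of \cite{HK2} shows that the operations $\PP^{p^at}$, $a\ge0$, are surjective, bijective or zero on $QH^*(X;\Z/p)$ in prescribed degrees. For smaller $n$, that paper treats only products of spheres.

These results for $n<p$ leave $m_l$ unbounded in general, and the bounds of Hubbuck--Mimura \cite{HM} and Huang--Wu \cite{HW} for $A_p$--spaces depend on the rank $l$. More is known for loop spaces, by McGibbon \cite{Mc} and Saumell \cite{Sa}, and for $p=3$, where Lin showed that $X$ is a product of circles and copies of $Sp(2)$ (see \cite[Section 1]{HK2} and Kawamoto--Lin \cite{KL}). Our main result covers all $2\le n<p$ and all ranks.

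\begin{alphth}\label{thmA}
Let $X$ be a connected \textup{mod} $p$ finite $A_p$--space admitting an $AC_n$--form with $2\le n<p$. Then
\[
nm_l\le p^2-1.
\]
In particular, the cohomology of a homotopy commutative connected \textup{mod} $p$ finite $A_p$--space is generated in degrees at most $p^2-2$.
\end{alphth}

No bound exists without commutativity, as the groups $SU(k)$ show. Nor can $A_p$ be weakened to $A_{p-1}$, since every odd sphere is an $AC_{p-1}$--space \cite[Proposition 3.8]{HK1}. Equality holds for $Sp(2)$ at $p=3$. Read at $p=n=2$, the inequality says $m_l=1$, which is the conclusion of Hubbuck's torus theorem \cite{Hu}.

Next we describe the Steenrod operations. Part (3) below extends \cite[Theorem B]{HK2} from $n>(p-1)/2$ to all $n\ge2$.

\begin{alphth}\label{thmB}
Let $X$ and $n$ be as in Theorem \ref{thmA}, and write $QH^*=QH^*(X;\Z/p)$.

\textup{(1)} $\PP^r$ acts trivially on $QH^*$ for $r\ge(p+1)/n$.

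\textup{(2)} $QH^{2w-1}=\PP^1QH^{2(w-p+1)-1}$ whenever $nw\ge m_l+p-1$.

\textup{(3)} If $\PP^1$ acts trivially on $QH^*$, then $X$ is a product of odd spheres and $nm_l\le p-1$.
\end{alphth}

For larger $n$ we determine the homotopy type. Let $B_k(p)$ be the $S^{2k+1}$--bundle over $S^{2k+2p-1}$ whose two generators are linked by $\PP^1$.

\begin{alphth}\label{thmC}
Let $X$ and $n$ be as in Theorem \ref{thmA}. If $n^2>2(p-1)$, then $X$ is homotopy equivalent to a product of copies of $B_1(p)$ and spheres $S^{2m-1}$ with $nm\le p-1$.
\end{alphth}

For $p\ge5$ this includes the range $n>(p-1)/2$ of \cite[Theorem A]{HK2} and implies that theorem. Some lower bound on $n$ is needed, since the loop space $B_7(17)$ is homotopy commutative \cite{Sa}. We do not decide which of the products in Theorem \ref{thmC} occur. We also do not claim that Theorem \ref{thmA} is sharp for $p\ge5$; in particular, we leave open whether $m_l<2p$ always holds.

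Section \ref{sec2} constructs a truncated polynomial algebra with $BP$--operations from $X$. Section \ref{sec3} studies operations after restriction to a single generator. The theorems are proved in Section \ref{sec4}. The main step there is to show that if $m_l\ge p^2$, then some $m_i$ is divisible by a power of $p$ larger than itself.

\section{Modified projective spaces}\label{sec2}

In this section and the next, $p\ge5$, and $X$ is a simply connected, noncontractible space as in Theorem \ref{thmA}. Its homology is torsion free, because its mod $p$ cohomology is exterior on odd generators. Write $BP^*=\Z_{(p)}[v_1,v_2,\dots]$ and $I=(v_0,v_1,\dots)$, where $v_0=p$. For an augmented algebra $A$, let $D^tA$ be the $t$-th power of the augmentation ideal. Let $P_s$, $s\le p$, be the projective spaces of $X$ \cite{St}.

The generators of $H^*(X)$ need not extend to $P_p$. Building on Iwase \cite{Iw}, Hemmi \cite{H2} overcame this for mod $p$ cohomology by modifying $P_p$. We need a version for $BP$, and give a direct construction.

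\begin{theorem}\label{thm:modify}
There are a space $P'\supset P_{p-1}$ with free, even dimensional homology and an ideal $J\subset BP^*(P')$, closed under $BP$--operations, such that
\[
\widetilde A:=BP^*(P')/J\cong BP^*[y_1,\dots,y_l]/(y_1,\dots,y_l)^{p+1},\qquad \deg y_i=2m_i.
\]
The quotient $A=\widetilde A/I\widetilde A$ is an unstable algebra, and restriction to $P_1=\Sigma X$ gives an isomorphism $QA\cong QH^{*-1}(X;\Z/p)$ over the Steenrod algebra.
\end{theorem}

\begin{proof}
The $A_p$--form makes $[s]\mapsto X^s$, $s\le p$, a homotopy coherent truncated simplicial space with skeleta $P_s$. The $E_1$--term of the skeletal spectral sequence is the cobar complex $C^s=\widetilde{BP}{}^*(X)^{\otimes s}$. Filter $C^s\subset BP^*(X^s)$ by powers of the augmentation ideal, and call this filtration \emph{length}. A class of length exactly $k$ in $C^s$ has total degree congruent to $s+k$ mod $2$.

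The associated graded complex is the cobar complex of a primitively generated exterior algebra. Hence $H^s(C)=\Sym^s$ is the free module on the monomials of degree $s$ in $l$ variables, and it lies in length $s$. The even part of $C^s/dC^{s-1}$ is a free module $\Sym^s\oplus S_s$, where $S_s$ is represented by the even classes of length at least $s+2$.

The homotopy inverse of $X$ induces a self-map $\iota$ of $X^p$, and of $X^{\wedge p}$, whose only eigenvalue on $H^k$ is $(-1)^k$. The telescopes of $1-\iota$ and $1+\iota$ give a splitting $\Sigma^{p-1}X^{\wedge p}\simeq Y\vee Y'$, which we take to be a suspension. Here $Y$ has odd cells and $Y'$ has even cells. Restrict the attaching map of $P_p$ to $Y$, and put $P'=P_{p-1}\cup CY$. In the spectral sequence of $P'$, the term $C^p$ is replaced by its even part. Thus
\[
E_2^s=\Sym^s\quad(s\le p-2),\qquad E_2^s=\Sym^s\oplus S_s\quad(s=p-1,p).
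\]
Everything is even, so the spectral sequence collapses.

Products are represented, modulo $S_p$, by concatenation in $C$. Below filtration $p$ this is the Alexander--Whitney formula. In filtration $p$ it can be checked rationally, after restricting the top cone further to $\Sigma^{p-1}Z^{\wedge p}$, where $Z\to X$ is a wedge of spheres carrying the rational generators. The resulting space is again a skeleton of a simplicial space, so the same formula applies. Choose $y_i$ representing a basis of $\Sym^1$. They generate a subalgebra $T$ of the required form.

To construct $J$, apply the functor $U\mapsto\Sigma^\infty U^{\wedge(p+1)}$ to the spaces $X^s$. This gives a filtered spectrum $\{W_s\}_{s\le p}$, and the reduced diagonal gives a filtered map $\Sigma^\infty P_s\to W_s$. On the top quotients this map commutes with $\iota$. Stably, $P'$ is the fibre of
\[
P_p\longrightarrow(P_p/P_{p-1})[(1+\iota)^{-1}].
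\]
Define $W'$ from $W_p$ in the same way, so that we have a map $\Sigma^\infty P'\to W'$. Let $J$ be the image of $BP^{\rm even}(W'/W_{p-2})$ in $BP^*(P')$. It is closed under operations and lies in filtration $p-1$.

The top quotient of $W'$ has even cells, so every even class on $W_{p-1}/W_{p-2}$ extends to $W'/W_{p-2}$. The image of the reduced diagonal in $C^s$ consists of all classes of length greater than $p$. Hence $J$ contains $S_p$, and its image in $E_2^{p-1}$ is $S_{p-1}$. It follows that $T+J=BP^*(P')$. Also $J\cdot\widetilde{BP}{}^*(P')\subset S_p$, so $J$ is an ideal.

It remains to show $T\cap J=0$, which is a rational question. Let $\mathfrak m(U)$ be the augmentation ideal of a functorial cofibrant Sullivan model of $U$. In the natural sequence
\[
\mathfrak m^{\otimes(p+1)}\longrightarrow\mathfrak m\longrightarrow\mathfrak m/\mathfrak m^{p+1},
\]
the first map models the reduced diagonal and the composite is zero. Evaluate on the spaces $X^s$, totalize, and modify the top quotient using $\iota$ as above. We obtain maps $H^*(W';\mathbb Q)\to\widetilde H^*(P';\mathbb Q)\to H$ with zero composite. Since $H^*(X^s;\mathbb Q)$ is a free algebra, the $E_1$--term for $H$ is the rational cobar complex modulo length greater than $p$. Its $E_2$--term is the rational form of $\bigoplus_{s=1}^p\Sym^s$. Therefore the augmentation ideal of $T$ injects into $BP^*\otimes H$, while $J$ maps to zero.

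Finally, $A$ is a quotient of $BP^*(P')/I=H^*(P';\Z/p)$ by an invariant ideal which restricts to zero on $P_1$. This gives the last assertion.
\end{proof}

Commutativity enters only through the next result, a split form of the $\mathscr D_n$--property of \cite{H1,HK2}.

\begin{prop}\label{prop:split}
There is a graded subspace $Q\subset A$, mapping isomorphically onto $QA$, such that $\theta Q\subset Q+D^{n+1}A$ for every Steenrod operation $\theta$.
\end{prop}

\begin{proof}
By \cite[Theorem A]{HK1}, the $AC_n$--form gives a filtered map $J_n(\Sigma X)\to P_n$ from the James construction. On the cohomology of the $s$-th quotient $(\Sigma X)^{\wedge s}$, it induces the sum of all permutations. With the stable James splitting, we get a filtered map of modules over the Steenrod algebra
\[
\widetilde H^*(P';\Z/p)\longrightarrow\bigoplus_{s=1}^n\widetilde H^*(\Sigma X;\Z/p)^{\otimes s}\longrightarrow\bigoplus_{s=1}^n\Sym^s(QA).
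\]
It kills filtration $n+1$, and also $S_{p-1}$ if $n=p-1$. On the graded piece $\Sym^s$ it is multiplication by $s!$. So it induces a filtered isomorphism $D^1A/D^{n+1}A\cong\bigoplus_{s=1}^n\Sym^s(QA)$. Lift the first summand to $A$.
\end{proof}

\section{Operations on truncated polynomial algebras}\label{sec3}

The \emph{weight} $|\cdot|$ of a class in $A$, or of an operation, is half its degree. Put $M=m_l$. A \emph{weight of $Q$} is an integer $w$ with $Q_w\ne0$, so $2\le w\le M$. Let $V$ be the dual of $QA$, with the right action $\langle u\theta,x\rangle=\langle u,\theta x\rangle$. For $0\ne u\in V_w$, define an algebra map
\[
\nu_u\colon A\longrightarrow\Z/p[y]/(y^{p+1}),\qquad |y|=w,\quad \nu_u(x)=\langle u,x\rangle y\quad(x\in Q).
\]
We say that $\nu_u$ \emph{kills} $\theta$ if $\nu_u\theta=0$ on $A$. Proposition \ref{prop:split} gives
\begin{equation}\label{eq:linear}
\nu_u(\theta x)=\langle u\theta,x\rangle y\qquad\text{for $x\in Q$, if $(n+1)w>M+|\theta|$.}
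\end{equation}

Let $\PP(R)$, $R=(r_1,r_2,\dots)$, be the Milnor basis of the algebra of reduced powers \cite{Mi}, and let $\Delta_k$ be the $k$-th unit sequence. Put
\[
\PP^s_k=\PP(p^s\Delta_k),\qquad \partial_k=\PP^0_k,\qquad \partial=\partial_1=\PP^1.
\]
Thus $|\PP^s_k|=p^s(p^k-1)$ and $\partial^p=0$. Milnor's product formula and instability give
\begin{gather}
[\PP(r\Delta_k),\partial]=\PP((r-p)\Delta_k+\Delta_{k+1})\qquad(\text{zero if }r<p),\label{eq:comm}\\
\PP(r_1,r_2,\dots)x=\bigl(\PP(r_2,r_3,\dots)x\bigr)^p\qquad\text{if }\textstyle\sum r_k=|x|.\label{eq:unst}
\end{gather}

For $0\le a\le j$, let $\BB(a,j)$ be the sub-Hopf algebra spanned by the $\PP(R)$ with $r_k<p^{\min(a,\,j+1-k)}$ for all $k$. Its \emph{letters} are the $\PP^s_k$ with $s<a$ and $s+k\le j$. The monomials in the letters, taken in a fixed order and with exponents less than $p$, form a basis (see \cite[Chapter 15]{Ma}). The same holds for the sub-Hopf algebra obtained by allowing only indices $k$ divisible by a given $i$.

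We say that $\nu_u$ kills $\BB(a,j)$ if it kills all its letters. In that case $\nu_u\PP^a_k$ is a derivation for $a+k\le j+1$, so its vanishing can be tested on $Q$.

Say that $R$ has a \emph{digit at} $(s,k)$ if $p^s$ has nonzero coefficient in the $p$--adic expansion of $r_k$.

\begin{lemma}\label{lem:digit}
Let $\Gamma$ be a set of pairs such that $(s,k)\in\Gamma$ and $s>0$ imply $(s-1,k),(s-1,k+1)\in\Gamma$. If $R$ has a digit in $\Gamma$, then $\PP(R)$ lies in the right ideal generated by the $\PP^s_k$ with $(s,k)\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose $R$ has a digit at $(s,k)\in\Gamma$. By the product formula and Lucas' theorem, $\PP^s_k\PP(R-p^s\Delta_k)$ is a nonzero multiple of $\PP(R)$ plus terms having a digit at some $(s',k+h)$ with $h\ge1$ and $s'\le s-h$. Such pairs lie in $\Gamma$. Induct on $s$.
\end{proof}

The next two results use only primary operations. They combine the use of \eqref{eq:unst} by Adams--Wilkerson \cite{AW} with the study of pure powers of a generator, as in \cite[Section 3]{HK2}.

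\begin{lemma}\label{lem:descent}
Let $0\le a<j$ and $0\ne u\in V_w$, where $p^a\mid w$ and $(n+1)w>M+p^{j-1}-1$. If $\nu_u$ kills $\BB(a,j)$ and $\PP^a_{j-a}$, then it kills $\BB(a+1,j)$, and $p^{a+1}\mid w$.
\end{lemma}

\begin{proof}
We show by downward induction on $k\le j-a$ that $\nu_u$ kills $\PP^a_k$. Let $k<j-a$. By \eqref{eq:linear}, it is enough to test on $x\in Q$ with $|x|=w-|\PP^a_k|$. This weight is a positive multiple of $p^a$, and \eqref{eq:unst} gives
\[
(\PP^a_kx)^p=\PP\bigl((|x|-p^a)\Delta_1+p^a\Delta_{k+1}\bigr)x.
\]
The sequence on the right has a digit at $(a,k+1)$. By Lemma \ref{lem:digit} and the inductive hypothesis, $\nu_u(\PP^a_kx)^p=0$. Since $\nu_u(\PP^a_kx)$ is a scalar multiple of $y$, it is zero.

Finally, $\nu_u$ does not kill $\PP^w$, because $y^p\ne0$. So $w\Delta_1$ has no digit at $(a,1)$.
\end{proof}

\begin{prop}\label{prop:primary}
Let $j\ge1$ and $0\ne u\in V_w$, and suppose that $(n+1)w>M+p^j-1$.

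\textup{(1)} If $u\partial_j=0$, then $\nu_u$ kills $\partial_1,\dots,\partial_j$, and $p\mid w$.

\textup{(2)} We have $w\ge p^j$.
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq:linear} and Lemma \ref{lem:descent} with $a=0$. For (2), suppose $w<p^j$. Assume inductively that $a<j$, that $p^a\mid w$ and that $\nu_u$ kills $\BB(a,j)$. Then $w\le p^j-p^a=|\PP^a_{j-a}|$, so $u\PP^a_{j-a}=0$. By \eqref{eq:linear}, $\nu_u$ kills $\PP^a_{j-a}$, and Lemma \ref{lem:descent} continues the induction. In the end $p^j\mid w$, a contradiction.
\end{proof}

Lemma \ref{lem:descent} needs one operation to be killed at each level $a$. The integral structure supplies it. The following result is an analogue, for the operations $\PP^a_i$, of the factorization of $\PP^{p^a}$ due to Liulevicius \cite{Li} and Shimada--Yamanoshita \cite{SY}.

\begin{prop}\label{prop:secondary}
Let $1\le a\le j$, and put $i=j+1-a$, $q=p^j$ and $N=|\PP^a_i|=pq-p^a$. Suppose that $\nu=\nu_u$ kills $\BB(a,j)$, and put $\mathfrak a=\ker\nu$. Let $x\in Q$ satisfy
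\[
\theta x\in\mathfrak a^2\qquad\text{for all $\theta\in\BB(a,j)$ with $|\theta|\ge N-2(q-1)$.}
\]
Then $\nu(\PP^a_ix)=0$. The same statement holds with $\nu$ replaced by its reduction $A/D^2A\to\Z/p[y]/(y^2)$.
\end{prop}

\begin{proof}
We treat $A$; for the reduction, replace $\widetilde A$ by $\widetilde A/D^2\widetilde A$. Lift $x$ to $\tilde x\in\widetilde A$. Lift $\nu$ to a ring map $\tilde\nu\colon\widetilde A\to\Z_{(p)}[y]/(y^{p+1})$ with $\tilde\nu(v_k)=0$ for $k\ge1$. Let $\mathfrak b\subset\widetilde A$ be the preimage of $\mathfrak a$, so that $\tilde\nu(\mathfrak b^2)\equiv0$ mod $p^2$.

Let $r_R$ be the $BP$--operation dual to $t^R\in BP_*BP$ (see \cite{Ra}). These operations satisfy the Cartan formula, and $r_R$ reduces to the conjugate $\chi\PP(R)$. A \emph{word} will mean a composite of operations $r_{p^s\Delta_k}$ with $s<a$, $s+k\le j$ and $i\mid k$. Put $\rho=r_{p^{a-1}\Delta_i}$. By the monomial basis described above, there is an integral combination of words of weight $N$,
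\[
\omega=\rho^p-\sum_{\alpha\ne\rho^p}c_\alpha\alpha,
\]
which reduces to zero in the Steenrod algebra. We compute $\tilde\nu(\omega\tilde x)$ mod $p^2$ in two ways.

First let $\alpha$ be any word of weight $N$. Each factor has weight at most $q-1$, so we can write $\alpha=\alpha_1\alpha_2$ with $q\le|\alpha_1|\le2(q-1)$. By hypothesis,
\[
\alpha_2\tilde x\equiv\sum_{k\ge0}v_kz_k\pmod{\mathfrak b^2}
\]
for some $z_k\in\widetilde A$. Every operation of positive weight in the Cartan formula for a factor of $\alpha_1$ maps $\widetilde A$ into $\mathfrak b$, and $I$ is invariant. Hence $\alpha_1$ preserves $\mathfrak b^2$, and
\[
\alpha\tilde x\equiv\sum_k\alpha_1(v_k)z_k\pmod{\mathfrak b^2}.
\]
Since $|\alpha_1|$ is not of the form $p^k-1$, each $\alpha_1(v_k)\in BP^*$ has nonzero degree and is annihilated by $\tilde\nu$. Thus $\tilde\nu(\omega\tilde x)\equiv0$ mod $p^2$.

Next expand $\omega=\sum\lambda_Rr_R$ with $\lambda_R\in I$. Only the $R$ of weight $N$ contribute to $\tilde\nu\omega$, and for these $\lambda_R\in p\Z_{(p)}$. The coefficient of $r_R$ in $r_{E_1}\cdots r_{E_h}$ is the coefficient of $t^{E_1}\otimes\dots\otimes t^{E_h}$ in the iterated coproduct of $t^R$. There are three cases.

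(i) $R$ is not divisible by $p^a$. The corresponding $\PP(R)$ span the weight $N$ part $K$ of the kernel of the Hopf algebra map dual to the $p^a$-th power map. So $\chi K=K$. Each such $R$ has a digit at some $(s,k)$ with $s<a$, and $p^s(p^k-1)\le N$ forces $s+k\le j$. By Lemma \ref{lem:digit}, $\nu$ kills $K$. These terms therefore vanish mod $p^2$.

(ii) $R=p^aR'$ with $R'\ne\Delta_i$. Then $t^R$ and its iterated coproducts involve only $t_1,\dots,t_{i-1}$. Hence $\lambda_R=0$.

(iii) $R=p^a\Delta_i$. The element $t_i$ is primitive modulo terms containing some $t_k$ with $k<i$. A word therefore contributes zero unless it has the form $r_{p^{s_1}\Delta_i}\cdots r_{p^{s_h}\Delta_i}$. In that case it contributes $(p^a)!/\prod(p^{s_e})!$, which has valuation $(h-1)/(p-1)$. We have $h\ge p$, with equality only for $\rho^p$. So $\lambda_R$ has valuation exactly one.

It follows that $\nu(\chi(\PP^a_i)x)=0$. Since $\chi\partial_i=-\partial_i$, we have $\chi(\PP^a_i)+\PP^a_i\in K$, and the result follows.
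\end{proof}

\begin{cor}\label{cor:liu}
If $u\in V$ is homogeneous and $u\partial=0$, then $u\partial_2\in V\partial^{p-1}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:secondary} to $A/D^2A$ with $a=j=1$. It shows that $u\PP^p$ annihilates the kernel of $\partial^{p-2}$ on $QA$, so $u\PP^p\in V\partial^{p-2}$. By \eqref{eq:comm}, $u\partial_2=u\PP^p\partial$.
\end{proof}

Two more lemmas are needed when $M$ is close to a power of $p$. The first uses the method of Adams--Atiyah \cite{AA}.

\begin{lemma}\label{lem:gap}
Let $q=p^j$, and suppose that $Q$ has no weight in $[q-j(p-1),\,q-1]$. Then $\partial_j$ on $QA$ preserves the subspace of weights less than $q$.
\end{lemma}

\begin{proof}
Give $QH^{2w-1}(X;\Z_{(p)})$ weight $w$. Lift a homogeneous basis to the indecomposables of $p$--local $K^{-1}(X)$, taking each lift $\xi(x)$ in the corresponding Adams summand. By Adams' integrality theorem \cite{Ad},
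\[
\operatorname{ch}\xi(x)=\sum_{r\ge0}p^{-r}T_rx,
\]
where $T_0=1$, and $T_r$ is integral, raises weight by $r(p-1)$ and reduces to $\chi\PP^r$.

In the basis $\xi(x)$, write $\psi^{1+p}=\sum\Psi_r$, with $\Psi_r$ integral and raising weight by $r(p-1)$. Put $T=\sum T_r$ and $\Psi=\sum p^r\Psi_r$, and let $\kappa$ be multiplication by $(1+p)^w$ in weight $w$. Then $\kappa T=T\Psi$.

Let $\pi$ be the projection onto weights less than $q$. The hypothesis gives $[\Psi_r,\pi]=0$ for $r\le j$. Hence
\[
[\kappa,T\pi T^{-1}]=T[\Psi,\pi]T^{-1}\equiv0\pmod{p^{j+1}}.
\]
For $0<r<q$, the valuation of $(1+p)^{r(p-1)}-1$ is at most $j$. So the component of $T\pi T^{-1}$ of weight $r(p-1)$ vanishes mod $p$. Thus $\chi\PP^r$ commutes with $\pi$ for all $r<q$. These operations generate $\BB(j,j)$, which contains $\partial_j$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $0\ne e\in V_w\cap V\partial^{p-1}$. Then there is $e'\in V_{pw-p+1}$ with $e'\partial^{p-1}=0$ and $e'\PP^{w-1}=we$.
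\end{lemma}

\begin{proof}
Write $e=g\partial^{p-1}$ with $g$ homogeneous, and let $U$ be the span of $g,g\partial,\dots,e$. Let $S=\bigoplus_{t\le p}S^t$ be the symmetric algebra on $U^*$, truncated at height $p+1$, with the derivation $L$ induced by $\partial$. Restriction $Q\to U^*$ extends to an algebra map $\phi\colon A\to S$. Put $\delta=\phi\partial-L\phi$; it has values in $S^{\ge2}$.

Suppose that $\delta$ has values in $S^{\ge t}$ with $2\le t<p$. Its leading part is a linear map $\delta_t\colon QA\to S^t$. On $\operatorname{Hom}(QA,S^t)$, put $\operatorname{ad}f=Lf-f\partial$. The identity
\[
0=\phi\partial^p-L^p\phi=\sum_kL^k\delta\,\partial^{p-1-k}
\]
gives $\operatorname{ad}^{p-1}\delta_t=0$. Now $S^t$ is a summand of $(U^*)^{\otimes t}$, so it is free over $\Z/p[L]/(L^p)$. The module $\operatorname{Hom}(QA,S^t)$ is then free as well, and $\delta_t=\operatorname{ad}f$ for some $f$ of weight zero. Adding $f$ to $\phi|_Q$ makes $\delta$ take values in $S^{\ge t+1}$.

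We may therefore assume that $\delta$ has values in $S^p$. Compose $\phi$ with evaluation at $e$, which annihilates the image of $L$ because $e\partial=0$. We get $\phi_e\colon A\to\Z/p[y]/(y^{p+1})$, and the derivation $\phi_e\partial$ has the form $z\mapsto\langle e',z\rangle y^p$ for some $e'\in V_{pw-p+1}$. The two required identities follow from $\partial^p=0$ and from $\partial\PP^{w-1}x=wx^p$ for $x\in Q_w$.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec4}

As shown in \cite[proof of Theorem A]{HK2}, $X$ is the product of a torus and its universal cover, and the latter is an $A_p$--space with an $AC_n$--form. The theorems are clear for a torus. For $p=3$, Theorems \ref{thmA} and \ref{thmB} follow from Lin's theorem quoted in the introduction, and Theorem \ref{thmC} is vacuous. So we keep the assumptions and notation of Sections \ref{sec2} and \ref{sec3}.

\begin{proof}[Proof of Theorem \ref{thmA}]
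If $M<p^2$, then Proposition \ref{prop:primary}(2) with $w=M$ and $j=2$ gives $nM\le p^2-1$. We assume $M\ge p^2$ and derive a contradiction, using only $n\ge2$.

Let $m$ be the largest weight in which $\partial$ has a kernel on $V$. Choose $0\ne u\in V_m$ with $u\partial=0$. Then $QA$ is generated under $\partial$ by its classes of weight at most $m$. Moreover,
\begin{equation}\label{eq:string}
0\ne e\in V_w,\quad e\partial^r=0\quad\Longrightarrow\quad w\le m+(r-1)(p-1).
\end{equation}
In particular $M\le m+(p-1)^2$. By Proposition \ref{prop:primary}(1),
\begin{equation}\label{eq:bottom}
0\ne e\in V_w,\quad e\partial=0,\quad p\nmid w\quad\Longrightarrow\quad3w\le M+p-1.
\end{equation}

\emph{Step 1: $m\ge p^2$ and $p\mid m$.}
If $p\nmid m$, then \eqref{eq:bottom} gives $2m\le p(p-1)$. So it is enough to exclude $m\le p^2-p$. In that case $M\le2p^2-3p+1$. Applying $\partial$ repeatedly to $V_M$, we find a weight $w$ of $Q$ with $p^2-p<w<p^2$. Then $3w>M+p^2-1$, contrary to Proposition \ref{prop:primary}(2).

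Define $j\ge2$ and $q=p^j$ by $q\le m<pq$. Proposition \ref{prop:primary}(2), with $j+1$ in place of $j$, gives $3m\le M+pq-1$. Since $(p-1)^2<q$, we obtain
\begin{equation}\label{eq:size}
M<m+q\le2m,\qquad m<(p+1)q/2<(p-1)q.
\end{equation}

\emph{Step 2: $u\partial_j=0$.}
Suppose that $e=u\partial_j\ne0$. Then $e\partial=0$, and the weight $m-q+1$ of $e$ is congruent to $1$ mod $p$.

First let $j\ge3$. From \eqref{eq:bottom} and $m\ge M-(p-1)^2$ we get
\[
2M\le3q+3p^2-5p-1.
\]
In particular $e$ has weight less than $q$. By Proposition \ref{prop:primary}(2), every weight $w<q$ of $Q$ satisfies
\[
6w\le2(M+q-1)\le5q+3p^2-5p-3<6\bigl(q-j(p-1)\bigr).
\]
For $j=3$ the last inequality reads $(p-1)(p-5)(p+3)+6>0$, and it persists as $j$ increases. Lemma \ref{lem:gap} now gives $u\partial_j=0$, a contradiction.

Next let $j=2$, and write $m=p^2+pk$. The weight of $e$ is $pk+1$, so $k\ge1$. By Corollary \ref{cor:liu} and Lemma \ref{lem:free}, there is $e'\in V_{p^2k+1}$ with $e'\partial^{p-1}=0$ and $e'\PP^{pk}=e$. By \eqref{eq:string},
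\[
p^2k+1\le p^2+pk+(p-2)(p-1).
\]
This forces $k=1$, and so $M\le2p^2-p+1$. For $x\in Q_2$, instability gives $\partial_2x=\PP^p\partial x$. Hence $\langle e'\partial_2,x\rangle=\langle e\partial,x\rangle=0$, that is, $e'\partial_2=0$. Since $3(p^2+1)>M+p^2-1$, Proposition \ref{prop:primary}(1) gives $p\mid p^2+1$, again a contradiction.

\emph{Step 3: $p^{j+1}\mid m$.}
Put $\nu=\nu_u$ and $\mathfrak a=\ker\nu$. Let $1\le a\le j$. Suppose that $p^a\mid m$, that $\nu$ kills $\BB(a,j)$, and, if $a\ge2$, that it also kills $\BB(a,j+1)$. This holds for $a=1$ by Step 2, \eqref{eq:size} and Proposition \ref{prop:primary}(1).

The algebra $\BB(a,j)$ acts on $A/\mathfrak a^2$. We claim that it preserves the image $\overline Q$ of $Q$. Choose a basis $y,z_2,\dots,z_l$ of $Q$ with $z_k\in\mathfrak a$. The image of $D^3A$ in $A/\mathfrak a^2$ is spanned by the $y^t$ with $t\ge3$ and the $y^tz_k$ with $t\ge2$. These have weight greater than $2m$. Thus Proposition \ref{prop:split} gives
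\[
\theta x\in\overline Q\qquad\text{if $x\in\overline Q$ and $|x|+|\theta|\le2m$.}
\]
Since $M+p-1\le m+p(p-1)\le2m$, the operation $\partial$ preserves $\overline Q$. Now consider a letter $\PP^s_k$, and argue by induction on $s$. Its weight is less than $q\le m$, so it maps the classes of $\overline Q$ of weight at most $m$ into $\overline Q$. By \eqref{eq:comm}, $[\PP^s_k,\partial]$ lies in $\BB(s,j)$, and hence preserves $\overline Q$. As the classes of weight at most $m$ generate $\overline Q$ under $\partial$, the claim follows.

Put $i=j+1-a$ and $N=pq-p^a$. We show that $\nu(\PP^a_ix)=0$ for $x\in Q$. By \eqref{eq:size}, $N>m$. So by Proposition \ref{prop:split} we need only consider the case $|x|+N=tm$ with $t\ge3$. Then $p^a$ divides $|x|$, and
\[
|x|+N\ge\max(3m,pq)\ge m+\tfrac23pq>m+3q.
\]
If $\theta\in\BB(a,j)$ and $|\theta|\ge N-2(q-1)$, then $\theta x\in\overline Q$ has weight greater than $m+q>M$. It is therefore zero in $A/\mathfrak a^2$. Proposition \ref{prop:secondary} gives $\nu(\PP^a_ix)=0$.

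Thus $\nu$ kills $\PP^a_i$. If $a=1$, it also kills $\partial_{j+1}=[\PP^1_j,\partial]$, and hence $\BB(1,j+1)$. In all cases Lemma \ref{lem:descent} applies with $j+1$ in place of $j$. It shows that $\nu$ kills $\BB(a+1,j+1)$ and that $p^{a+1}\mid m$. By induction $p^{j+1}\mid m$, which contradicts $m<pq$.
\end{proof}

For the remaining theorems we use the following decomposition theorem of Wilkerson--Zabrodsky, McCleary and Hemmi (see \cite{HN,HW}). A simply connected $H$--space with exterior cohomology on odd generators and $m_l-m_1<2(p-1)$ is a product of odd spheres and spaces $B_k(p)$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) follows from Theorem \ref{thmA} by degrees.

For (2), suppose that $nw\ge M+p-1$, $0\ne u\in V_w$ and $u\partial=0$. By Proposition \ref{prop:primary}(1), $\nu_u$ kills $\partial$ and $p\mid w$. Put $\mathfrak a=\ker\nu_u$. The image of $D^{n+1}A$ in $A/\mathfrak a^2$ lies in weights greater than $nw$, so $\partial$ preserves the image of $Q$. Since $(p-2)(p-1)\ge(p^2-1)/2\ge M$, the operation $\partial^{p-2}$ vanishes on that image. By Proposition \ref{prop:secondary} with $a=j=1$, the map $\nu_u$ kills $\PP^p$, and hence also $\partial_2$. Lemma \ref{lem:descent} with $a=1$ and $j=2$ gives $p^2\mid w$, contrary to Theorem \ref{thmA}.

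For (3), part (2) gives $nM<M+p-1$, so $M<p$. Then Proposition \ref{prop:primary}(2) with $j=1$ gives $nM\le p-1$, and the decomposition theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Decompose $QA$ into graded Jordan blocks for $\partial$. For each block choose a generator $x\in Q$, and take the elements $x,\partial x,\dots,\partial^hx$ spanning the block as algebra generators of $A$. Then $\partial^{h+1}x\in D^{n+1}A$. Put $b=|x|$. By Theorem \ref{thmB}(2) and Theorem \ref{thmA},
\[
nb<M+p-1\le2p(p-1)/n,
\]
so $2\le b<p$. Hence $\partial^bx=b!\,x^p$, and $h\le b-1$. Call the block \emph{full} if $h=b-1$.

\emph{Step 1: a block which is not full has $h=0$ and $nb\le p-1$.}
Fix such a block. Let $S=\bigoplus_{t\le p}S^t$ be the truncated polynomial algebra on $x_k=\partial^kx$, $0\le k\le h$, with the derivation $L$ given by $Lx_k=x_{k+1}$ and $Lx_h=0$. Let $\phi\colon A\to S$ annihilate the generators of the other blocks.

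Since $\phi\partial^bx\ne0=L^b\phi x$, the derivation $\phi\partial-L\phi$ is nonzero. On generators it can be nonzero only at the top of a block. Let $t$ be least such that it has a nonzero component in $S^t$; then $t\ge n+1$. So there is a block with generator $z$ and parameters $b',h'$ for which $\phi(\partial^{h'+1}z)$ has a nonzero component $f\in S^t$. This block is not full, since otherwise $z\ne x$ and $\phi(\partial^{h'+1}z)=b'!\,\phi(z)^p=0$.

Define the \emph{level} of $x_{k_1}\cdots x_{k_t}$ to be $\sum k_e$. The level $\ell$ of $f$ is determined by
\begin{equation}\label{eq:level}
tb+\ell(p-1)=b'+(h'+1)(p-1).
\end{equation}
As $b'<p$, we have $\ell\le h'+1$. If $t=p$, then \eqref{eq:level} gives $b\equiv b'$ mod $p-1$. Then $b=b'$ and $b'+\ell=h'+1<b'$, which is impossible. Hence $t<p$. Taking the component in $S^t$ of the equation $\phi(\partial^{b'}z)=b'!\,\phi(z)^p$, we obtain
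\[
L^df=0,\qquad\text{where } d=b'-h'-1\ \text{ and }\ \ell+d\le p-1.
\]

Now $S^t$ is a summand of $(S^1)^{\otimes t}$. By the Clebsch--Gordan rule for $SL_2$ in characteristic $p$ (see \cite{DH}), each graded Jordan block of this tensor power either has length $p$ or is symmetric about the level $th/2$. A block of length $p$ ends in level at least $p-1\ge\ell+d$. A symmetric block meeting level $\ell$ ends in level at least $th-\ell$. Since $f\ne0$ and $L^df=0$, we must have $th-\ell<\ell+d$. Thus
\begin{equation}\label{eq:sl2}
th\le b'+h'.
\end{equation}

Let $b_0$ and $h_0$ be the largest values of $b$ and $h$ among the blocks which are not full. Applying \eqref{eq:level} to a block with $b=b_0$, and \eqref{eq:sl2} to a block with $h=h_0$, gives
\[
nb_0\le(h_0+1)(p-1),\qquad nh_0\le b_0.
\]
So $n^2h_0\le(h_0+1)(p-1)$. Since $n^2>2(p-1)$, this forces $h_0=0$, and then $nb_0\le p-1$.

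\emph{Step 2: a full block has $b=2$.}
Let $h$ now be maximal among the full blocks, and suppose $h\ge2$. Then $M=ph+1$, and Theorem \ref{thmA} gives $h\le(p-1)/n$. By Step 1, every weight of $Q$ has the form $pk+r$ with $k\ge0$ and $1\le r\le(p-1)/n+1$.

Take $0\ne u\in V_M$. As $p\nmid M$, Lemma \ref{lem:descent} with $a=0$ and $j=2$ shows that $\nu_u$ does not kill $\partial_2$. Hence
\[
t(ph+1)=(pk+r)+p^2-1
\]
for some $t\ge1$ and some weight $pk+r$ of $Q$. Since $M>2p$, we have $t<p$. Reducing mod $p$ gives $t=r-1$, and then $th=p+k$. But $th\le(p-1)^2/n^2<p$, a contradiction.

Every block is therefore either a single class of weight at most $(p-1)/n$, or a pair $x,\PP^1x$ of weights $2$ and $p+1$. In particular $m_l-m_1<2(p-1)$, and the decomposition theorem gives the stated product.
\end{proof}

\end{document}
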